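# Analytic theory of the plasmon–Higgs resonance of a charged Fermi superfluid in the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical calculations at one interaction strength have indicated that the plasma and pair-breaking (Higgs) modes of a charged Fermi superfluid anticross, and that the modulus response is then enhanced. We solve this resonance analytically at long wavelengths within the same Gaussian fluctuation theory. The solution covers arbitrary coupling, all temperatures below $T_c$, and two and three dimensions. We obtain the $q^2$ dispersion and damping of the plasmon in closed form. In three dimensions its resonant coupling to the modulus is proportional to the inverse scattering length, so it vanishes at unitarity. For positive chemical potential, the avoided crossing has a gap proportional to $q^{4/3}$ and occurs between the plasmon and the continuum edge. Its lower branch is undamped and, away from unitarity, has a modulus weight of order $q^{2/3}$, parametrically larger than the residue of the Higgs pole. This is exactly the weight missing from a Fano dip in the continuum. We also derive the Coulomb shift of the Higgs pole and, at zero temperature, an exact criterion for the existence of the undamped branch at finite $q$.

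## I. Introduction

A charged Fermi superfluid supports two gapped collective excitations. The plasma mode starts at the plasma frequency $\omega_p$ and is mainly an oscillation of the density [1,2]. The pair-breaking mode starts at the continuum edge $2\Delta$ and is mainly an oscillation of the modulus of the pair field [3,4]. The latter is hard to observe because it barely couples to the charge. In the BCS-BEC crossover, particle-hole symmetry is lost and the two modes can mix, so that one may serve to detect the other.

Klimin, Tempere, Repplinger and Kurkjian [5] explored this possibility in the Gaussian pair and density fluctuation (GPDF) approximation. At $T=0$ and $1/k_Fa_s=-1$, they found numerically an avoided crossing and an enhanced modulus response. A later numerical study treated large $\omega_p$ [6].

The analytic results known to us concern cases in which the two modes do not mix. Repplinger *et al.* [7] derived the plasmon dispersion in the BCS limit and found that it diverges at $\omega_p=2\Delta$. The pair-breaking pole of the neutral gas is known throughout the crossover [8–10]. It was found to be insensitive to the Coulomb interaction at weak coupling [3,9] and at order $q^2$ [10]; see also Ref. [11].

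Here we determine the laws that govern the resonance:

1. The plasmon dispersion and its coupling to the modulus are given at any coupling by Eqs. (18)–(20).
2. For $\mu>0$, the propagator near $2\Delta$ takes the closed form (27)–(29).
3. The anticrossing obeys Eq. (32), and the enhancement obeys Eqs. (33) and (34).
4. The Coulomb shift of the pair-breaking pole is given by Eqs. (36) and (37).
5. At $T=0$ there is at most one mode below $2\Delta$, and Eq. (38) decides whether it exists.

Several ideas are borrowed. The gauge recombination of Sec. II B was used at weak coupling in Ref. [7], and the scaling variable of Sec. IV comes from Refs. [3,8]. The separation into compression and shear follows the viscoelastic picture of the electron liquid [12]. The special role of unitarity parallels known results on the bulk viscosity, which vanishes there [13] and is proportional to $a_s^{-2}$ times the contact correlator [14]. A cubic equation like ours describes an emitter at a photonic band edge [15]. Pinning of electromagnetic modes to the pair-breaking edge by the Higgs mode has recently been discussed in Ref. [16].

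## II. Gaussian fluctuation approach

### A. Fluctuation matrix

We consider spin-1/2 fermions in $d=2$ or $3$ dimensions, with a contact attraction $g$ and a repulsion $V(q)$. Exchange scattering is omitted, as in Ref. [5]. We set $\hbar=k_B=2m=1$ and $\int_{\mathbf k}=\int d^dk/(2\pi)^d$. The plasma frequency is defined by $\omega_p^2=2nq^2V(q)$. We treat it as an independent parameter, so it may depend on $q$.

Let $\xi=k^2-\mu$, $E=\sqrt{\xi^2+\Delta^2}$ and $X=\tanh(E/2T)$. The saddle point obeys

$$
n=\int_{\mathbf k}\Big(1-\frac{X\xi}{E}\Big),\qquad -\frac1g=\int_{\mathbf k}\frac{X}{2E}. \tag{1}
$$

In three dimensions the second equation means $\int_{\mathbf k}(X/2E-1/2k^2)=-1/8\pi a_s$.

Subscripts $\pm$ refer to the momenta $\mathbf k\pm\mathbf q/2$. We write $h=\xi_+-\xi_-=2kqu$, where $u$ is the cosine of the angle between $\mathbf k$ and $\mathbf q$, and we define $\vartheta$ by $Ee^{2i\vartheta}=\xi+i\Delta$. The particle-particle channel has energy $\epsilon=E_++E_-$, weight $Y=(X_++X_-)/2$ and vertices

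$$
W_\theta=\cos(\vartheta_+-\vartheta_-),\quad W_\lambda=\cos(\vartheta_++\vartheta_-),\quad W_\rho=\sin(\vartheta_++\vartheta_-). \tag{2}
$$

The particle-hole channel follows from $E_-\to-E_-$, $X_-\to-X_-$ and $\vartheta_-\to\vartheta_-+\pi/2$. We denote the sum over both channels by

$$
\{f\}=\sum_{\rm ch}\int_{\mathbf k}\frac{Yf}{z^2-\epsilon^2}. \tag{3}
$$

The inverse propagator of the phase, modulus and density fields is the symmetric matrix

$$
\begin{aligned}
M_{\theta\theta}&=\{\epsilon W_\theta^2\}-1/g, & M_{\theta\lambda}&=z\{W_\theta W_\lambda\}, & M_{\theta\rho}&=z\{W_\theta W_\rho\},\\
M_{\lambda\lambda}&=\{\epsilon W_\lambda^2\}-1/g, & M_{\lambda\rho}&=\{\epsilon W_\lambda W_\rho\}, & M_{\rho\rho}&=\{\epsilon W_\rho^2\}-nq^2/\omega_p^2 .
\end{aligned}\tag{4}
$$

This is the matrix $\mathbb K$ of Ref. [5] in a different normalization. With $V=4\pi\alpha_0/q^2$, the correspondence is $K_{11}=M_{\lambda\lambda}$, $K_{22}=M_{\theta\theta}$, $K_{12}=iM_{\theta\lambda}$, $K_{13}=-i\sqrt{2\alpha_0}M_{\lambda\rho}$, $K_{23}=-\sqrt{2\alpha_0}M_{\theta\rho}$ and $K_{33}=-2\alpha_0M_{\rho\rho}$. The collective modes are the zeros of $\det M$ and of its analytic continuations.

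The vertices satisfy $4E_+E_-W_\theta^2=\epsilon^2-h^2$ and $4E_+E_-W_\lambda^2=\epsilon^2-h^2-4\Delta^2$. Together with the gap equation, these give

$$
M_{\theta\theta}=\Big\{\frac{\epsilon\,(z^2-h^2)}{4E_+E_-}\Big\},\qquad
M_{\lambda\lambda}=\Big\{\frac{\epsilon\,(z^2-4\Delta^2-h^2)}{4E_+E_-}\Big\}. \tag{5}
$$

In the particle-hole channel $|\epsilon|\le2kq$, so a denominator can vanish only for $k\ge|z|/2q$. The thermal weight of such momenta is of order $e^{-|z|^2/4q^2T}$. At $T>0$ we neglect terms of this order, and "undamped" is meant in this sense. The particle-hole channel then contributes a series in $q^2$ whose coefficients are analytic for $z\ne0$.

### B. Separation of the plasma oscillation

Expanding $E_\pm\sin(\vartheta_++\vartheta_-)$ about the angle $2\vartheta_\pm$ and adding the two results gives, in both channels,

$$
J\equiv2\Delta W_\theta-\epsilon W_\rho=h\sin(\vartheta_+-\vartheta_-). \tag{6}
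$$

Also $2W_\theta W_\rho=\Delta/E_++\Delta/E_-$ and $2W_\rho J=h(\xi_-/E_--\xi_+/E_+)$. Summing over channels, shifting $\mathbf k$ and using Eq. (1), we find

$$
\sum_{\rm ch}\int_{\mathbf k}YW_\theta W_\rho=-\frac{2\Delta}{g},\qquad
\sum_{\rm ch}\int_{\mathbf k}YW_\rho J=-nq^2 . \tag{7}
$$

We replace the basis vector $e_\rho$ by $e_\phi=2\Delta e_\theta-ze_\rho$. Writing $z^2=(z^2-\epsilon^2)+\epsilon^2$ in the numerators and applying Eqs. (6) and (7), we obtain

$$
M_{\theta\phi}=\{\epsilon W_\theta J\},\quad M_{\lambda\phi}=z\{W_\lambda J\},\quad
M_{\phi\phi}=nq^2\Big(1-\frac{z^2}{\omega_p^2}\Big)+\{\epsilon J^2\}. \tag{8}
$$

### C. Response functions

Let $P$ be the $(\theta,\lambda)$ block of $M$, and let $\mathbf m=(M_{\theta\phi},M_{\lambda\phi})^T$. We define

$$
G_0=(P^{-1})_{\lambda\lambda},\qquad R=-(P^{-1}\mathbf m)_\lambda,\qquad D=M_{\phi\phi}-\mathbf m^TP^{-1}\mathbf m . \tag{9}
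$$

Here $G_0$ is the modulus propagator of the neutral gas, and $R$ is the modulus oscillation induced by a plasma wave. Block inversion gives the full modulus propagator and the dielectric function:

$$
G=G_0+\frac{R^2}{D},\qquad \varepsilon_L=-\frac{\omega_p^2D}{nq^2z^2}. \tag{10}
$$

The spectral functions are $\chi_{\lambda\lambda}=\operatorname{Im}G/\pi$ and $\chi_{\rho\rho}=-\operatorname{Im}(1/\varepsilon_L)/\pi V$, taken at $z=\omega+i0$. We write $\chi^{(0)}_{\lambda\lambda}=\operatorname{Im}G_0/\pi$ for the neutral gas.

Inside the continuum, set $R=R_1+iR_2$ and $D=D_1-iD_2$ with $D_2>0$. Equation (10) then takes the Fano form [17]

$$
\chi_{\lambda\lambda}-\chi^{(0)}_{\lambda\lambda}
=\frac1{\pi D_2}\left[\frac{(D_2R_1+D_1R_2)^2}{D_1^2+D_2^2}-R_2^2\right]\le\frac{R_1^2}{\pi D_2}. \tag{11}
$$

Only $D_1$ depends on $\omega_p$. The right-hand side therefore bounds, at any $q$, the enhancement obtainable by tuning the plasma frequency.

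## III. Plasma branch away from the threshold

We first expand in $q$ at fixed $z\ne0$, away from $2\Delta$ and $2\sqrt{\Delta^2+\mu^2}$. The chemical potential may have either sign. With $X'=dX/dE$, we introduce

$$
f_j=\int_{\mathbf k}\frac{X\xi^j}{2E(z^2-4E^2)},\quad
A=\int_{\mathbf k}\frac X{E^3},\quad B=\int_{\mathbf k}\frac{X\xi}{E^3},\quad
C_j=\int_{\mathbf k}\frac{X'(\xi k^2)^j}{E^2}. \tag{12}
$$

At $q=0$ the pair block is

$$
P=\begin{pmatrix}z^2f_0&2zf_1\\2zf_1&(z^2-4\Delta^2)f_0\end{pmatrix},\qquad
G_0=\frac{f_0}{(z^2-4\Delta^2)f_0^2-4f_1^2}. \tag{13}
$$

The denominator of $G_0$ is the product of the two integrals $\int_{\mathbf k}X/[4E(\xi_0\pm\xi)]$, with $\xi_0^2=z^2/4-\Delta^2$. On the real axis, each has either a nonzero imaginary part or an integrand of constant sign. Hence $P$ is invertible.

To leading order, the particle-particle channel has $W_\theta=1$, $W_\lambda=\xi/E$ and $J=-2\Delta q^2k^2u^2/E^2$. The particle-hole channel has $\epsilon=\xi h/E$, $Y=X'\epsilon/2$, $W_\theta=O(q)$, $W_\lambda=-\Delta/E$ and $J=-h$. We denote angular averages by $\langle\cdot\rangle$ and put

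$$
p=u^2-\frac1d,\qquad \sigma=\langle p^2\rangle=\begin{cases}4/45,&d=3,\\1/8,&d=2,\end{cases}\qquad \gamma=\frac{2\Delta q^2}{d}.
$$

We insert the leading vertices into Eq. (8) and use $z^2/[E^2(z^2-4E^2)]=1/E^2+4/(z^2-4E^2)$. Up to relative order $q^2$,

$$
\begin{aligned}
M_{\theta\phi}&=-4\gamma(f_1+\mu f_0),\\
M_{\lambda\phi}&=-\frac\gamma z\big[2(z^2-4\Delta^2)f_0+8\mu f_1-\mathcal A\big],\\
\{\epsilon J^2\}&=\frac{8q^4}{z^2}\Big(\frac1{d^2}+\sigma\Big)L,\qquad
L=C_2+\Delta^2z^2\int_{\mathbf k}\frac{Xk^4}{E^3(z^2-4E^2)},
\end{aligned}\tag{14}
$$

where $\mathcal A=\Delta^2A-\mu B+C_1$.

The integrand of $\mathcal A$ is the total derivative $\partial_\xi(k^2X/E)$. In two dimensions only a boundary term remains. In three dimensions, integration by parts gives $-\int_{\mathbf k}(X/2E-1/2k^2)$, which is fixed by the gap equation. Thus, at every temperature,

$$
\mathcal A=\frac1{8\pi a_s}\quad(d=3),\qquad\mathcal A=\frac1{4\pi}\quad(d=2). \tag{15}
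$$

Comparing Eqs. (13) and (14), and using $k^4=E^2+2\mu\xi+\mu^2-\Delta^2$ in $L$, we find

$$
\begin{gathered}
\mathbf m=-P\mathbf j+\frac{\gamma\mathcal A}{z}e_\lambda,\qquad
\mathbf j=\frac\gamma z\begin{pmatrix}4\mu/z\\2\end{pmatrix},\\
\frac{8q^4}{d^2z^2}L=\mathbf j^TP\mathbf j+\frac{8q^4}{d^2z^2}\Big[2\mu\Delta^2B+\Delta^2(\mu^2-\Delta^2)A+C_2\Big].
\end{gathered}\tag{16}
$$

The term $\mathbf j^TP\mathbf j$ cancels in $D$.

The remaining bracket is thermodynamic. We apply $\int_{\mathbf k}k^2\partial_\xi f=-\frac d2\int_{\mathbf k}f$ to the momentum distribution and to the entropy per mode. This gives

$$
\frac{dn}{2}=\Delta^2(B+\mu A)+\int_{\mathbf k}\frac{X'\xi^2k^2}{E^2},\qquad \frac{dTs}{2}=\int_{\mathbf k}X'\xi k^2,
$$

where $s$ is the quasiparticle entropy density. Combining these two relations yields

$$
2\mu\Delta^2B+\Delta^2(\mu^2-\Delta^2)A+C_2=\frac d2(\mu n+Ts)-\Delta^2\mathcal A. \tag{17}
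$$

Equation (9) now becomes

$$
R=\frac{2\Delta q^2}{dz}(2-\mathcal AG_0)+O(q^4),\qquad
D=nq^2\Big[1-\frac{z^2}{\omega_p^2}+\frac{q^2\Lambda(z)}{z^2}+O(q^4)\Big], \tag{18}
$$

with $G_0$ taken from Eq. (13) and

$$
\boxed{\ \Lambda(z)=\frac4d\Big(\mu+\frac{Ts}n\Big)+\frac{4\Delta^2\mathcal A}{d^2n}\big[2-\mathcal AG_0(z)\big]+\frac{8\sigma}nL(z).\ } \tag{19}
$$

The plasma branch is therefore

$$
z_q^2=\omega_p^2+q^2\Lambda(\omega_p+i0)+O(q^4). \tag{20}
$$

The first two terms of $\Lambda$ describe an isotropic compression, and the third describes a shear. The pair-breaking propagator $G_0$ enters $R$ and $\Lambda$ only when multiplied by $\mathcal A$. **At unitarity, the plasmon therefore does not drive the pair-breaking resonance at this order, at any temperature.**

When $\omega_p$ lies below the continuum, Eq. (10) gives a Dirac peak in $\chi_{\lambda\lambda}$ of weight $2\Delta^2q^2(2-\mathcal AG_0)^2/d^2n\omega_p$. Inside the continuum, the bound (11) tends to $4\Delta^2(2-\mathcal A\operatorname{Re}G_0)^2/(\pi d^2n|\operatorname{Im}\Lambda|)$. At a fixed frequency, the enhancement thus stays finite as $q\to0$.

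Two limits check Eq. (19). At $T=0$ and $z\to0$, it reduces to $2nA/(\Delta^2A^2+B^2)$, the squared sound velocity of the neutral gas. For $d=3$, $T=0$ and $\Delta\ll\mu$, it gives

$$
\Lambda=\frac{12\mu}5-\frac{64\mu\Delta^2}{15}\,\frac{\arcsin(z/2\Delta)}{z\sqrt{4\Delta^2-z^2}}, \tag{21}
$$

which is the result of Ref. [7].

## IV. Vicinity of the pair-breaking threshold

For $\mu>0$, both $G_0$ and $L$ diverge at $z=2\Delta$, and the expansion (20) fails. We now construct an expansion that is uniform in $\omega_p$. All estimates are at fixed $\mu$, $\Delta$ and $T<T_c$.

### A. Analytic form of the fluctuation matrix

We define

$$
Q=2\sqrt\mu\,q,\qquad z^2=4\Delta^2+Q^2w,\qquad\delta=Q\sqrt{1+|w|}, \tag{22}
$$

and take $\delta$ small. Let $\nu$ be $X(\Delta)$ times the density of states per spin at $\xi=0$. Explicitly, $\nu=X(\Delta)\sqrt\mu/4\pi^2$ for $d=3$ and $\nu=X(\Delta)/4\pi$ for $d=2$.

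With $\bar\xi=(\xi_++\xi_-)/2$, the pair energy satisfies

$$
\epsilon^2=4\Delta^2+h^2+4\bar\xi^2(1-h^2/\epsilon^2).
$$

At fixed $u$ it has a nondegenerate minimum at $\bar\xi=O(q^2)$, where $\epsilon^2_{\min}=4\Delta^2+Q^2u^2[1+O(q^2)]$. An analytic change of variable, $t=\bar\xi[1+O(q^2)]+O(q^2)$, brings it to the form $\epsilon^2=\epsilon_{\min}^2+4t^2$.

Let $\psi(t)$ be the numerator of a matrix element, including the Jacobian, and let $\psi_e(t^2)$ be its even part. Put $K^2=\epsilon^2_{\min}-z^2$. Adding and subtracting $\psi_e(-K^2/4)$ gives, for a fixed small $t_0$,

$$
\int_{-t_0}^{t_0}\frac{\psi(t)\,dt}{z^2-\epsilon^2}=-\frac{\pi\,\psi_e(-K^2/4)}{2K}+\text{a function analytic in }z^2\text{ and }q^2 . \tag{23}
$$

The region $|t|>t_0$ and the particle-hole channel add only regular terms.

We keep $w$ outside fixed discs around the branch points $0$ and $1$. The contour in $u$ can then be chosen so that $|K|$ is of order $\delta$ along it. This holds on the physical sheet, in the continuation through $w>1$, and in any bounded part of the continuation through $0<w<1$.

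It is convenient to use the basis vector $e_{\phi'}=e_\phi+(Q^2/2d\Delta)e_\theta$, which leaves $G_0$, $R$ and $D$ unchanged. Near the minimum, the vertices are

$$
W_\theta=1+O(q^2),\quad W_\lambda=\frac{\bar\xi}\Delta\big[1+O(\bar\xi^2,q^2)\big],\quad
J+\frac{Q^2W_\theta}{2d\Delta}=-\frac{Q^2}{2\Delta}\big[p+O(\bar\xi,q^2)\big].
$$

We now apply Eq. (23) to each matrix element.

- For $M_{\theta\theta}$, $M_{\theta\phi'}$ and $M_{\phi'\phi'}$, we have $\psi_e=\psi(0)[1+O(\delta^2)]$, up to an absolute error of the same order at zeros of $p$.
- For $M_{\lambda\lambda}$, Eq. (5) gives $\psi_e=-\nu K^2/2\Delta+O(\delta^4)$. The regular part vanishes at $z=2\Delta$, $q=0$, so it is $O(\delta^2)$.
- For $M_{\theta\lambda}$ and $M_{\lambda\phi'}$, the factor $W_\lambda$ makes $\psi_e$ of order $\delta^2$ and $q^2\delta^2$, respectively. The regular parts dominate, and they follow from Eqs. (13) and (16) as $z\to2\Delta$.

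The result is

$$
\begin{aligned}
M_{\theta\theta}&=-\frac{\pi\nu\Delta}QI_0+O(1), &
M_{\theta\phi'}&=\frac{\pi\nu Q}2I_1+O(q^2),\\
M_{\theta\lambda}&=\frac{\pi\nu}2a+O(\delta), &
M_{\lambda\phi'}&=-\frac{\pi\nu Q^2}{4\Delta}b+O(q^2\delta),\\
M_{\lambda\lambda}&=\frac{\pi\nu Q}{4\Delta}\ell+O(\delta^2), &
M_{\phi'\phi'}&=\frac{\pi\nu Q^3}{4\Delta}(\eta-I_2)+O(q^4).
\end{aligned}\tag{24}
$$

Each error is smaller by a factor $\delta$ than the natural size of its element. These sizes are, row by row, $\delta^{-1}$ and $q^2/\delta$; $1$ and $q^2$; $\delta$ and $q^4/\delta$.

The functions in Eq. (24) are

$$
I_j(w)=\Big\langle\frac{p^j}{\sqrt{u^2-w}}\Big\rangle,\qquad\ell(w)=\big\langle\sqrt{u^2-w}\,\big\rangle. \tag{25}
$$

They are elementary for $d=3$ and complete elliptic integrals for $d=2$. The parameters are

$$
a=-\frac\Delta{\pi\nu}\,\mathrm{PV}\!\!\int_{\mathbf k}\frac X{\xi E},\quad
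b=-\frac{\Delta\mathcal A}{\pi d\nu\mu},\quad
\eta=\frac{E_*}Q\Big(1-\frac{z^2}{\omega_p^2}\Big),\quad E_*=\frac{n\Delta}{\pi\nu\mu}. \tag{26}
$$

Eliminating first $\theta$ and then $\lambda$ leads us to define

$$
F=\ell+\frac{a^2}{I_0},\qquad\beta=b-a\frac{I_1}{I_0},\qquad S=I_2-\frac{I_1^2}{I_0}. \tag{27}
$$

To leading order, we then have

$$
G_0=\frac{4\Delta}{\pi\nu QF},\qquad R=\frac{Q\beta}F,\qquad
D=\frac{\pi\nu Q^3}{4\Delta}\Big(\eta-S-\frac{\beta^2}F\Big), \tag{28}
$$

and the dispersion equation reads

$$
\boxed{\ (\eta-S)\,F=\beta^2 .\ } \tag{29}
$$

The equation $F=0$ is the known equation of the neutral pair-breaking mode [8,10]. The equation $\eta=S$ describes the plasmon dressed by pair breaking, and $\beta$ couples the two. For $d=3$, substitution confirms that $S$ vanishes at $w\simeq-0.0184-0.9953i$ in the continuation through $0<w<1$. This is the root reported in Ref. [7] for $\omega_p=2\Delta$ in the BCS limit.

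### B. Collective excitations and modulus response

**Plasma branch.** Let $\kappa=\sqrt{4\Delta^2-z^2}$, with $\operatorname{Re}\kappa>0$ on the physical sheet. For $|\kappa|\gg Q$ we expand Eq. (25) and use $\langle p\rangle=0$. This gives

$$
F=(1+a^2)\frac\kappa Q,\qquad S=\frac{\sigma Q}\kappa,\qquad\beta=b .
$$

The errors are $O(|\kappa|+Q^2/|\kappa|^2)$, relative for $F$ and $S$ and absolute for $\beta$. We introduce

$$
\kappa_0^3=\frac{4\Delta^2Q^2}{E_*}\Big(\sigma+\frac{b^2}{1+a^2}\Big),\quad
r=\frac{b^2}{b^2+\sigma(1+a^2)},\quad
x=\frac\kappa{\kappa_0},\quad\Theta=\frac{\omega_p^2-4\Delta^2}{\kappa_0^2}. \tag{30}
$$

Since $\kappa_0\propto q^{2/3}$, both errors are $O(q^{2/3})$ at fixed $x\neq0$ and $\Theta$. To this accuracy,

$$
D=\frac{nq^2\kappa_0^2}{4\Delta^2}\,\frac{x^3+\Theta x-1}x,\qquad
G=\frac{4\Delta}{\pi\nu(1+a^2)\kappa_0x}\Big(1+\frac r{x^3+\Theta x-1}\Big). \tag{31}
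$$

The cubic has exactly one positive root $x_1$. It gives an undamped mode at $\omega_-=2\Delta-\kappa_0^2x_1^2/4\Delta$. By Eq. (10), this mode carries the fraction $2x_1^3/(1+2x_1^3)$ of the density $f$-sum rule.

The other two roots are $-x_1/2\pm i\sqrt{1/x_1-x_1^2/4}$, and both have negative real parts. For $x_1^3<4$, the lower sign gives a damped pole $z_+$ in the continuation through $w>1$. The splitting is

$$
\operatorname{Re}z_+-\omega_-=\frac{\kappa_0^2}{4\Delta}\Big(\frac1{x_1}+\frac{x_1^2}2\Big)\ \ge\ \frac{3\kappa_0^2}{8\Delta}\ \propto\ q^{4/3}. \tag{32}
$$

Equality holds at $\omega_p=2\Delta$, where $x_1=1$ and $z_+=2\Delta+e^{-i\pi/3}\kappa_0^2/4\Delta$.

Equation (32) is the gap of the avoided crossing. It remains open for $b=0$, and it is much larger than the distance $O(q^2)$ between the neutral pair-breaking pole and $2\Delta$. At long wavelengths, the plasmon therefore anticrosses the continuum edge as a whole. The ratio $r$ is the part of this repulsion that passes through the modulus.

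**Modulus response.** The residue of Eq. (31) at $x_1$ follows from $dx/dz=-2\Delta/\kappa_0^2x$. The undamped mode has the weight

$$
\boxed{\ Z=\frac{2r\kappa_0}{\pi\nu(1+a^2)}\,\frac{x_1}{1+2x_1^3}\ \propto\ q^{2/3}\ } \tag{33}
$$

in $\chi_{\lambda\lambda}$. It is largest at $x_1^3=1/4$, that is, at $\Theta=3/4^{2/3}$, so the optimal plasma frequency lies slightly above $2\Delta$.

For $r\ne0$, this weight exceeds the off-resonant plasmon weight by a factor of order $q^{-4/3}$. It also exceeds the residue of the neutral pair-breaking pole, which is linear in $q$ [8,10], by a factor of order $q^{-1/3}$. At unitarity $b=0$, so $R=O(q^2)$ in this regime and $Z$ drops to $O(q^2)$.

Inside the continuum we set $\omega^2=4\Delta^2+\kappa_0^2y^2$, so that $x=-iy$. Equation (31) gives

$$
\frac{\chi_{\lambda\lambda}}{\chi_{\lambda\lambda}^{(0)}}=1-\frac r{1+y^2(y^2-\Theta)^2},\qquad
\chi^{(0)}_{\lambda\lambda}=\frac{4\Delta}{\pi^2\nu(1+a^2)\kappa_0y}. \tag{34}
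$$

On this scale the continuum is depleted, by up to the fraction $r$. Closing the contour in $\operatorname{Re}x>0$, where $x_1$ is the only pole, we find

$$
\int_0^\infty\frac{dy}{1+y^2(y^2-\Theta)^2}=\frac{\pi x_1}{1+2x_1^3}.
$$

Since $d\omega=\kappa_0^2y\,dy/2\Delta$, the missing weight equals $Z$.

A true increase of the continuum is possible closer to the edge, at fixed $w>0$, $w\ne1$. By Eqs. (11) and (28), the ratio $\chi_{\lambda\lambda}/\chi^{(0)}_{\lambda\lambda}$ is there bounded as $q\to0$ by

$$
1+\frac{[\operatorname{Re}(\beta/F)]^2}{\operatorname{Im}(1/F)\,\operatorname{Im}(S+\beta^2/F)} .
$$

The denominator is positive, because the imaginary part of the leading matrix (24) is negative definite. This factor does not depend on $q$.

The coupling constant in Eqs. (30)–(34) is explicit:

$$
b=-\frac{\Delta}{6X(\Delta)\,\mu^{3/2}a_s}\quad(d=3),\qquad
b=-\frac\Delta{2\pi X(\Delta)\,\mu}\quad(d=2). \tag{35}
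$$

In three dimensions at $T=0$, the mixing is thus not monotonic across the crossover.

- In the BCS limit, $b\simeq(\Delta/3\pi\mu)[\ln(8\mu/\Delta)-2]$, and $r\to0$.
- At finite negative $a_s$, $r$ is positive. It is below two percent at $1/k_Fa_s=-1$.
- At unitarity, $r=0$ exactly.
- As $\mu\to0^+$, we have $a\propto\mu^{-1/2}$ and $b\propto\mu^{-3/2}$. Hence $r\to1$, and the dip becomes complete.

In two dimensions $r$ never vanishes. At $T=0$ it follows from Eq. (35) and $a=-\pi^{-1}\operatorname{arsinh}(\Delta/\mu)$.

**Pair-breaking branch.** Let $\zeta$ be a simple zero of $F$ in the continuation through $0<w<1$, and let $z_{\rm pb}^{(0)}$ be the corresponding exact pole of the neutral gas. The exact condition $D=0$ can be written $1/G_0=(R/G_0)^2/(D+R^2/G_0)$, whose scaled form is $F=\beta^2/(\eta-S)$.

For fixed $\omega_p\ne2\Delta$, including $\omega_p=\infty$, the parameter $\eta$ is of order $1/q$. Expanding about the neutral pole gives

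$$
z_{\rm pb}-z_{\rm pb}^{(0)}=\frac{Q^3}{4\Delta E_*}\,\frac{\beta(\zeta)^2}{F'(\zeta)}\,\frac{\omega_p^2}{\omega_p^2-4\Delta^2}+O(q^4). \tag{36}
$$

This confirms the absence of a $q^2$ correction [10] and supplies the first term beyond it. In the window $|\omega_p-2\Delta|=O(q)$, however, $\eta$ is finite. The $q^2$ coefficient is then a root of Eq. (29) and does depend on the Coulomb interaction.

This root is explicit at weak coupling in three dimensions, where $a$ and $b$ are small. There $\zeta\to\zeta_0\simeq0.2369-0.2956i$, the zero of $\ell$ [3,8]. Put $U_j=\langle u^{2j}/\sqrt{u^2-w}\rangle$. Integration by parts gives

$$
2\ell=\sqrt{1-w}-wI_0,\qquad U_1=\ell+wI_0,\qquad 4U_2=\sqrt{1-w}+3wU_1 ,
$$

and also $\ell'=-I_0/2$. At $w=\zeta_0$ these imply $I_0=\sqrt{1-\zeta_0}/\zeta_0$, $I_1/I_0=\zeta_0-1/3$ and $S=(1-\zeta_0)^{3/2}/4$. To leading order in $a$ and $b$,

$$
z_{\rm pb}-z_{\rm pb}^{(0)}=-\frac{Q^2}{2\Delta}\,\frac{\zeta_0}{\sqrt{1-\zeta_0}}\,
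\frac{[b-a(\zeta_0-1/3)]^2}{\eta-(1-\zeta_0)^{3/2}/4}. \tag{37}
$$

The constant $(1-\zeta_0)^{3/2}/4\simeq0.157+0.097i$ is not real, so the expansion is uniform in real $\eta$. As $\omega_p$ is swept through $2\Delta$, the pole describes a small circle and returns to its starting point. At weak coupling it never exchanges its identity with the plasmon.

## V. Undamped branch at arbitrary momentum

At $T=0$, the modes below $2\Delta$ can be counted without any expansion. Take $q>0$ and $0<z<2\Delta$. In the original basis, let $N$ be the matrix $M$ with its $\theta$ row and $\theta$ column each divided by $z$. Equations (4) and (5) give

$$
N=\int_{\mathbf k}\frac{\epsilon\,\mathbf v\mathbf v^T}{z^2-\epsilon^2}+\frac{c}{z^2}\,e_\theta e_\theta^T+\text{const},
$$

where $\mathbf v=(W_\theta/\epsilon,W_\lambda,W_\rho)^T$ and $c=\int_{\mathbf k}h^2/(4E_+E_-\epsilon)>0$.

The components of $\mathbf v$ are linearly independent functions of $\mathbf k$. Every eigenvalue of $N$ therefore decreases strictly with $z$.

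As $z\to0$, the element $N_{\theta\theta}$ tends to $+\infty$ while the others stay finite. Since $M_{\lambda\lambda}>0$ and $M_{\rho\rho}<0$, exactly one eigenvalue is negative in this limit. Equation (5) shows that $M_{\lambda\lambda}>0$ on the whole interval, so at least one eigenvalue always remains positive. **There is thus at most one collective mode below $2\Delta$, at any coupling, momentum and plasma frequency.** It exists exactly when $M$ has two negative eigenvalues just below $2\Delta$.

For $\mu>0$ and $q<2\sqrt\mu$, the value $\epsilon=2\Delta$ is reached where $\bar\xi=h=0$. At these momenta $W_\theta=1$ and $W_\lambda=J=0$. In the basis $(\theta,\lambda,\phi)$, the element $M_{\theta\theta}$ therefore tends logarithmically to $-\infty$ as $z\to2\Delta$, and all the others remain finite.

A second negative eigenvalue is then present if the $(\lambda,\phi)$ block has a negative determinant at $2\Delta$, and absent if this determinant is positive. By Eq. (8), the mode exists for $\omega_p<\omega_c(q)$ and is absent for $\omega_p>\omega_c(q)$, where

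$$
\frac{4\Delta^2}{\omega_c^2}=1+\frac1{nq^2}\left[\{\epsilon J^2\}-\frac{M_{\lambda\phi}^2}{M_{\lambda\lambda}}\right]_{z=2\Delta}. \tag{38}
$$

If the right-hand side is not positive, the mode exists for every finite $\omega_p$.

At $z=2\Delta$, the three numerators in Eq. (38) vanish at least as $u^2$. Equation (23) can therefore be used directly at $w=0$, and it gives

$$
1-\frac{4\Delta^2}{\omega_c^2}=\frac Q{E_*}\left[\langle|u|^3\rangle+\frac{(b+a/d)^2}{\langle|u|\rangle}\right]+O(q^2). \tag{39}
$$

In three dimensions the bracket equals $1/4+2(b+a/3)^2$. The lower branch of the anticrossing thus survives until $\omega_p$ exceeds $2\Delta$ by an amount linear in $q$.

## VI. Conclusions

We have derived the long-wavelength laws of the resonance found numerically in Ref. [5]. The plasmon anticrosses the pair-breaking edge with a gap proportional to $q^{4/3}$. The parametrically large part of the enhancement belongs to the undamped lower branch, which takes a modulus weight of order $q^{2/3}$ from the continuum. The pair-breaking pole itself moves only by $O(q^3)$, or by $O(q^2)$ within a detuning window linear in $q$.

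In three dimensions the weight transfer is controlled by $1/a_s$. It is weak on the BCS side, absent at unitarity, and involves most of the coupling as $\mu\to0^+$. In two dimensions it is present at every coupling with $\mu>0$. Moreover, the two-dimensional Coulomb plasma frequency grows as $\sqrt q$, so the resonance can be reached by varying the momentum alone.

These results hold within the GPDF approximation, which omits exchange scattering and the quasiparticle lifetime. The expansions are not uniform as $\mu\to0$ or $T\to T_c$. The plasma-frequency scan of Ref. [5] has $Q\simeq1.7\Delta$ and lies outside their range, although Eqs. (11) and (38) still apply to it. We have not classified all complex roots of Eq. (29) at strong coupling, and we have not treated the gapless Carlson-Goldman branches.
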